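\documentclass[a4paper,10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue,linkcolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title{Valuations and henselization by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of de Felipe and Teissier on the extension of a valuation centered in a local domain $R$ to the henselization $R^h$: the extension exists, is unique, is supported at a minimal prime, and has the same value group. No hypothesis is made on $R$ or on the rank of the valuation. The main step is to write each element of a Nagata extension of a valuation ring $V$ as a unit times an element of $V$. We diagonalize the matrix of multiplication by this element with row and column operations, and a trace tells us which diagonal entry to take. The same argument proves that the henselization of a valuation ring is a valuation ring with unchanged value group, and it computes the extended valuation by one Gaussian elimination.
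\end{abstract}

\maketitle

\section{Introduction}

The henselization of a local ring is built by repeatedly adjoining a root of a monic polynomial and localizing. Before localization, each step is a free module of finite rank over the preceding one. In this paper we show that linear algebra in these free modules is enough to determine how a valuation extends to the henselization.

\subsection*{Extension of valuations to the henselization}
We write $m_A$ for the maximal ideal of a local ring $A$. A valuation $\nu$ of the fraction field of a local domain $R$ is \emph{centered in} $R$ if its valuation ring $\cO_\nu$ dominates $R$, that is, if $R\subseteq\cO_\nu$ and this inclusion is a local homomorphism. Our purpose is to prove the following result, which is \cite[Theorem 1]{FT}.

\begin{mainthm}[de Felipe--Teissier]\label{main}
Let $\nu$ be a valuation centered in a local domain $R$ with henselization $R^h$.
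\begin{enumerate}
\item Among the primes $H$ of $R^h$ with $H\cap R=(0)$, there is exactly one for which $\nu$ has an extension centered in $R^h/H$. This prime $H(\nu)$ is minimal, and $\nu$ has only one extension $\tilde\nu$ centered in $R^h/H(\nu)$.
\item The value group of $\tilde\nu$ is equal to that of $\nu$.
\end{enumerate}
\end{mainthm}

For excellent $R$, much of this is due to Herrera Govantes, Olalla Acosta, Spivakovsky and Teissier \cite[\S 7]{HOST}. Three routes to the general statement are known to us.

The proof in \cite{FT} studies the pseudo--convergent sequences produced by Newton's method. It obtains uniqueness from the conjugacy of the extensions of $\nu$ to an algebraic closure. For the value group it reduces to finite rank and then climbs a chain of convex subgroups.

As noted in \cite[\S 4.1]{FT}, the theorem also follows from the classical fact that the henselization of a valuation ring is a valuation ring with the same value group. The difficulty then lies in that fact. Its version for valued fields is proved with decomposition fields in \cite[\S 17]{E}. The version for rings is proved in \cite[Tag 0ASF]{St} by means of weak dimension, followed by a noetherian approximation for the value group.

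The closest work to ours is the algebraic proof of Alonso Garc\'ia, Lombardi and Neuwirth \cite{ALN1}; see also \cite{ALN2}. They establish the minimality of $H(\nu)$ one root at a time, and take the extended valuation and its value group from Kuhlmann and Lombardi \cite{KL}. The latter work in a valued algebraic closure (or a constructive substitute for it), transform the equation into a special form, and compare the Newton polygons of several characteristic polynomials.

\subsection*{Motivation}
We want a proof which contains the hard step and needs none of these tools. The one below does not use algebraic closures, any prior theorem on extending valuations, normality, Newton polygons, or reduction to finite rank. Apart from the construction of $R^h$ and basic facts on localization, it uses Gaussian elimination and the independence of the trace from the basis. Existence, uniqueness and the equality of value groups all come from a single factorization.

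\subsection*{Strategy of the proof}
Let $V$ be a valuation ring and let $F(X)=XG(X)-c\in V[X]$ be monic, with $c\in m_V$ and $G(0)\notin m_V$. Given $h$ in the free $V$--module $B=V[X]/(F)=V[x]$, elimination provides two bases $(e_j)$ and $(f_j)$ such that $he_j=d_jf_j$ with $d_j\in V$. We look for an index $i$ such that $e_i$ and $f_i$ both become units in the localization of $B$ at $(m_V,x)$, for then $h$ is $d_i$ times a unit. Multiplication by $G(x)$ finds this index. Its trace is a unit, so its matrix in the basis $(e_j)$ has a unit on the diagonal, and the position of that unit is the required $i$.

The diagonal form is the classical one of Smith. The passage from $R$ to $\cO_\nu$ is used in \cite{FT}, and we follow \cite{ALN1} in adjoining one root at a time over local rings that need not be domains. Up to the factor $G(0)$, the element $G(x)$ is the ``special zero'' of \cite{KL}, whose powers serve there to isolate a slope of a Newton polygon. What we believe to be new is the use of its trace to select an entry of the diagonal form, in the proof of Proposition~\ref{key}.

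\subsection*{Applications of our method}
The classical fact on valuation rings quoted above comes out as a corollary. We also get a formula for the extended valuation. For a polynomial $F$ of degree $n$ it is evaluated in $O(n^3)$ operations, whatever the rank of $\nu$.

\subsection*{Organization of the paper}
Section~\ref{sec2} contains the factorization, and Section~\ref{sec3} deduces Theorem~\ref{main} from it. The applications and an example are in Section~\ref{sec4}.

\section{Nagata extensions from the viewpoint of linear algebra}\label{sec2}

Let $A$ be a local ring. As in \cite{FT}, a \emph{Nagata polynomial} over $A$ is a monic polynomial
\[F(X)=XG(X)-c\in A[X],\qquad c\in m_A,\quad G(0)\notin m_A.\]
Let $x$ be the class of $X$ in $A[X]/(F)$. Since $c\in m_A$, the ideal $\cN=(m_A,x)$ of this ring is maximal. The \emph{Nagata extension} defined by $F$ is the local homomorphism
\[A\longrightarrow A_F=\bigl(A[X]/(F)\bigr)_{\cN}.\]

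\begin{remark}\label{univ}
If $A\to T$ is a local homomorphism and $\xi\in m_T$ is a root of $F$, then $x\mapsto\xi$ defines a local homomorphism of $A$--algebras $A_F\to T$. Indeed, for $P\in A[X]$ we have $P(\xi)\equiv P(0)$ modulo $m_T$, so $P(\xi)$ is a unit exactly when $P(x)\notin\cN$.
\end{remark}

The only result we import is the standard construction of the henselization, in which valuations play no part.

\begin{proposition}[{\cite[\S 6.1]{ALP}}]\label{limit}
The henselization of a local ring $A$ is the limit of a filtered inductive system of local $A$--algebras $S_\alpha$, with local transition maps, where each $S_\alpha$ is obtained from $A$ by a finite succession of Nagata extensions.
\end{proposition}

By a theorem of Lafon \cite[Th\'eor\`eme 2]{L}, which is the form used in \cite{FT}, one can even take each $S_\alpha$ to be a single Nagata extension of $A$. We shall not need this refinement.

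Next we recall the diagonal form of a matrix over a valuation ring (see for instance \cite[Ch.~IV, Proposition 7.2]{LQ}).

\begin{lemma}\label{smith}
Let $V$ be a valuation ring and let $\varphi$ be an endomorphism of a free $V$--module of finite rank $n$. There are bases $(e_j)$ and $(f_j)$ of this module and elements $d_j\in V$, possibly zero, such that $\varphi(e_j)=d_jf_j$ for $1\leq j\leq n$.
\end{lemma}

\begin{proof}
In a matrix of $\varphi$, an entry of least value divides all the others. Move it to the upper left corner, use it to clear the rest of the first row and column, and repeat with the remaining block. The column operations change the basis of the source and the row operations change the basis of the target.
\end{proof}

We come to the main step.

\begin{proposition}\label{key}
Let $F(X)=XG(X)-c$ be a Nagata polynomial over a valuation ring $V$. Every element of $V_F$ can be written as $du$, with $d\in V$ and $u$ a unit of $V_F$.
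\end{proposition}

\begin{proof}
Let $n=\deg F$. The $V$--module $B=V[X]/(F)$ has basis $1,x,\dots,x^{n-1}$. Put $g=G(x)$. Since $gx=c\in m_V$, we have
\begin{equation}\label{kill}
g\,\cN\subseteq m_VB.
\end{equation}
Multiplication by $g$ sends $1$ to $G(x)$, where $\deg G=n-1$, and sends $x^j$ to $cx^{j-1}$ for $j\geq1$. The diagonal of its matrix is therefore $(G(0),0,\dots,0)$, and its trace is
\begin{equation}\label{trace}
\Tr(g)=G(0)\notin m_V.
\end{equation}

As $V_F=B_{\cN}$, it suffices to factor the image of an element $h\in B$. Lemma~\ref{smith}, applied to multiplication by $h$, gives bases of $B$ with $he_j=d_jf_j$. Write the matrices of multiplication by $g$ in these two bases:
\[ge_k=\sum_j\lambda_{jk}e_j,\qquad gf_k=\sum_j\lambda'_{jk}f_j.\]
By \eqref{trace}, there is an index $i$ with $\lambda_{ii}\notin m_V$. Then $ge_i\notin m_VB$, so $e_i\notin\cN$ by \eqref{kill}. Hence
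\[h=d_i\,\frac{f_i}{e_i}\quad\text{in }V_F.\]
If $d_i=0$, the image of $h$ is $0\cdot 1$ and we are done. Otherwise, compare the coefficients of $f_i$ in
\[\sum_j\lambda_{ji}d_jf_j=h(ge_i)=g(he_i)=\sum_jd_i\lambda'_{ji}f_j.\]
After cancelling $d_i$ we find $\lambda'_{ii}=\lambda_{ii}\notin m_V$. Thus $gf_i\notin m_VB$, so $f_i\notin\cN$ by \eqref{kill}, and $f_i/e_i$ is a unit of $V_F$.
\end{proof}

\begin{corollary}\label{valring}
The ring $V_F$ is a valuation ring which dominates $V$ and has the same value group.
\end{corollary}

\begin{proof}
The nonzero ring $V_F$ is a localization of $B$, so it has no $V$--torsion and the local homomorphism $V\to V_F$ is injective. In $V$, a product of nonzero elements is nonzero, and of any two elements one divides the other. By Proposition~\ref{key} the same holds in $V_F$, which is therefore a valuation ring. Its valuation extends that of $V$ because it dominates $V$. There are no new values, since $du$ has the value of $d$.
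\end{proof}

\begin{remark}
For a free $V$--algebra $B$ such that $B/m_VB$ is a domain, one gets a factorization as in Proposition~\ref{key} just by dividing $h$ by a coordinate of least value; see \cite[Lemma 6.1.13]{GR} and \cite[\S 3.2]{MB}. In our situation the quotient may still lie in $\cN$, and this is the obstacle that the trace removes. Corollary~\ref{valring} is also a case of a general theorem of Moret-Bailly \cite[Th\'eor\`eme 4.1]{MB}, whose proof takes Corollary~\ref{Vh} below as known.
\end{remark}

\section{Construction and uniqueness of the extended valuation}\label{sec3}

\subsection{Semivaluations and Nagata extensions}
It is convenient to treat a prime and a valuation as one object. A \emph{semivaluation} $\nu$ centered in a local ring $A$ consists of a prime $\mathfrak p$, its \emph{support}, and a valuation centered in $A/\mathfrak p$. If $\Phi$ is the value group and $\cO_\nu\subseteq\Frac(A/\mathfrak p)$ the valuation ring, we have a local homomorphism $A\to\cO_\nu$. We view $\nu$ as a map $A\to\Phi\cup\{\infty\}$; this map determines both $\mathfrak p=\nu^{-1}(\infty)$ and the valuation.

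Composing a centered semivaluation with a local homomorphism gives again a centered semivaluation. Given a local homomorphism $A\to T$, a \emph{centered extension} of $\nu$ to $T$ is a semivaluation centered in $T$ whose value group contains $\Phi$ as an ordered subgroup and whose composition with $A\to T$ is $\nu$. Its support lies over that of $\nu$. The pairs (prime, extended valuation) considered in Theorem~\ref{main} are exactly the centered extensions of $\nu$ to $R^h$.

\begin{proposition}\label{step}
Let $\nu$ be a semivaluation centered in a local ring $A$, with value group $\Phi$, and let $F$ be a Nagata polynomial over $A$.
\begin{enumerate}
\item There is exactly one centered extension $\nu_F$ of $\nu$ to $A_F$, and its value group is $\Phi$.
\item If the support of $\nu$ is a minimal prime, so is the support of $\nu_F$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $V=\cO_\nu$. Since $A\to V$ is local, the image of $F$ in $V[X]$ is a Nagata polynomial, which we still call $F$. By Remark~\ref{univ} there is a local homomorphism of $A$--algebras $\theta\colon A_F\to V_F$ with $\theta(x)=x$.

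\emph{Existence.} Let $\nu_F$ be the composition of $\theta$ with the valuation of $V_F$ given by Corollary~\ref{valring}. It is a centered extension of $\nu$ with value group $\Phi$.

\emph{Uniqueness.} Let $\mu$ be any centered extension of $\nu$ to $A_F$, and let $\rho\colon A_F\to\cO_\mu$ be the associated local homomorphism. The fraction field of $\cO_\mu$ contains that of $V$, on which $\mu$ restricts to $\nu$, so $\cO_\mu$ dominates $V$. The element $\rho(x)$ is a root of $F$ in the maximal ideal of $\cO_\mu$. Remark~\ref{univ} thus gives a homomorphism of $V$--algebras $\psi\colon V_F\to\cO_\mu$ with $\psi(x)=\rho(x)$. We have $\rho=\psi\circ\theta$, since the two sides agree on $A$ and on $x$. Now let $z\in A_F$ and write $\theta(z)=du$ as in Proposition~\ref{key}. Then $\rho(z)=d\,\psi(u)$ and $\psi(u)$ is a unit, so
\[\mu(z)=\nu(d)=\nu_F(z).\]

\emph{Minimality.} Suppose that the support $\mathfrak p$ of $\nu$ is minimal. Then any prime $\mathfrak q$ contained in the support of $\nu_F$ lies over $\mathfrak p$. The primes of $A_F$ over $\mathfrak p$ correspond to those of a localization of $\Frac(A/\mathfrak p)[X]/(F)$. This algebra is finite dimensional over a field, so there are no strict inclusions between its primes. Hence $\mathfrak q$ is the support of $\nu_F$.
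\end{proof}

\subsection{End of the proof of Theorem~\ref{main}}
It remains to pass to the limit.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Phi$ be the value group of $\nu$ and write $R^h=\varinjlim S_\alpha$ as in Proposition~\ref{limit}. The support $(0)$ of $\nu$ is a minimal prime of $R$. Apply Proposition~\ref{step} to each of the successive Nagata extensions leading from $R$ to $S_\alpha$. We find that $\nu$ has exactly one centered extension $\nu_\alpha$ to $S_\alpha$, that its value group is $\Phi$, and that its support $H_\alpha$ is a minimal prime.

The composition of $\nu_\beta$ with a transition map $S_\alpha\to S_\beta$ is a centered extension of $\nu$, so it equals $\nu_\alpha$. The $\nu_\alpha$ therefore define a semivaluation $\tilde\nu$ on $R^h$ which extends $\nu$ and has value group $\Phi$. It is centered in $R^h$ because the maps $S_\alpha\to R^h$ are local. Any centered extension of $\nu$ to $R^h$ induces $\nu_\alpha$ on every $S_\alpha$, and so equals $\tilde\nu$.

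Finally, let $H(\nu)$ be the support of $\tilde\nu$ and let $\mathfrak q\subseteq H(\nu)$ be a prime. The inverse image of $\mathfrak q$ in $S_\alpha$ is contained in the minimal prime $H_\alpha$, so it equals $H_\alpha$. Since this holds for all $\alpha$, we get $\mathfrak q=H(\nu)$.
\end{proof}

\section{Applications}\label{sec4}

\subsection{The henselization of a valuation ring}
We recover the classical result discussed in the introduction.

\begin{corollary}\label{Vh}
If $V$ is a valuation ring, then $V^h$ is a valuation ring which dominates $V$ and has the same value group.
\end{corollary}

\begin{proof}
Write $V^h=\varinjlim S_\alpha$ as in Proposition~\ref{limit}. By Proposition~\ref{key}, Corollary~\ref{valring} and induction, each map $V\to S_\alpha$ is injective and local, and each element of $S_\alpha$ is a unit times an element of $V$. These properties pass to $V^h$, and they are all that was needed in the proof of Corollary~\ref{valring}.
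\end{proof}

\subsection{Effective computation of the extended valuation}
Let $\nu$ be a valuation centered in a local domain $R$ and let $F(X)=XG(X)-c$ be a Nagata polynomial of degree $n$ over $R$. For $h\in R[X]/(F)$, let $M_h$ be the matrix of multiplication by $h$ in the basis $1,x,\dots,x^{n-1}$.

\begin{corollary}\label{formula}
Choose $P,Q\in\mathrm{GL}_n(\cO_\nu)$ with $PM_hQ=\mathrm{diag}(d_1,\dots,d_n)$. Some diagonal entry of $Q^{-1}M_{G(x)}Q$ has value zero. If the $i$-th one does, then
\[\nu_F(h)=\nu(d_i).\]
In particular, the image of $h$ in $R_F$ lies in the support of $\nu_F$ if and only if $d_i=0$.
\end{corollary}

\begin{proof}
In the proof of Proposition~\ref{key}, take for $(e_j)$ the columns of $Q$ and for $(f_j)$ the columns of $P^{-1}$.
\end{proof}

The computation takes $O(n^3)$ arithmetic operations and comparisons of values in the fraction field of $R$. It does not require factoring $F$.

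\begin{example}
Let $k$ be a field. In $k(y)$ put $s=y^2+y$ and $t=sy$, so that $R=k[s,t]_{(s,t)}$ is the local ring of the node $t^2+st=s^3$. The orders of vanishing at $y=0$ and at $y=-1$ are both centered in $R$. Take $F(X)=X(X+1)-s$ and $h=sx-t=s(x-y)$. Over either valuation ring we have $(x-y)(x+y+1)=0$, and we can use
\[(e_1,e_2)=(1,\,x+y+1),\qquad (f_1,f_2)=(x-y,\,1),\qquad (d_1,d_2)=(s,0).\]
For $g=x+1$ we find $ge_1=-ye_1+e_2$ and $ge_2=(y+1)e_2$, so the diagonal entries are $-y$ and $y+1$. If $\nu$ is the order at $y=0$, the second entry is the unit, and $h$ lies in the support of $\nu_F$. If $\nu$ is the order at $y=-1$, the first entry is the unit, and $\nu_F(h)=\nu(s)=1$. Thus the two valuations select different minimal primes of $R_F$, one for each branch of the node.
\end{example}

\end{document}
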